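\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ng}{\mathbf{N}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\Dg}{\mathbf{D}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
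\title{The Lewandowski-Thiemann Conjecture\\ beyond Semisimple Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degenerate spin webs are shown to be strongly degenerate for every compact
connected structure group, without semisimplicity and without any condition on
the web. The convergence involved is exponential, at a rate that is optimal up
to a universal factor. For arbitrary compact Lie groups this conjecture of
Lewandowski and Thiemann is false, already for $O(2)$. It holds for all groups
with a prescribed component group if and only if that finite group is perfect.
The obstruction is identified, and a corrected statement is proven for every
compact Lie group.
\end{abstract}

\section{Introduction}
A quantum theory of connections that is to be invariant under all smooth
diffeomorphisms has to admit smooth paths. Such paths may overlap infinitely
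often, so graphs must be replaced by the webs of Baez and Sawin \cite{BS1,BS2},
and spin networks by spin webs. A spin web is degenerate if the representations
carried by the paths through some segment can couple to the trivial one. It is
strongly degenerate if removing this trivial part from a suitable sequence of
segments eventually removes each of its states completely. Lewandowski and
Thiemann \cite{LT} were led to the second notion when they asked whether
diffeomorphism invariant operators preserve the nondegenerate sector. They
conjectured that the two notions agree, and they verified this for a class of
webs.

Fleischhack \cite{F} proved the conjecture for compact, connected and
semisimple groups, using his results on parallel transports in webs \cite{Fpt}.
He also observed that his proof covers all compact connected groups, provided
the types of the web span $\R^n$, where $n$ is the number of paths. To our
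knowledge, these are the strongest results so far. The proviso fails already
for the standard web with four paths \cite[Section~8]{F}. So this web is not
covered for $U(2)$ or $U(1)\times SU(2)\times SU(3)$. Moreover, nothing is said
there about disconnected groups or about the speed of convergence.

In this article we treat all compact Lie groups $\G$. The results are the
following.
\begin{itemize}
\item For connected $\G$ the conjecture holds for every web. Any sequence of
disjoint degenerate segments approaching the base does the job. The squared norm
of a state decays at least like $(1-\frac25\kappa)^L$, where $\kappa$ bounds the
relative multiplicity of the trivial representation from below and $L$ counts
segments between which no two paths coincide entirely. The constant $\frac25$
works for all groups, webs and labels, and no constant larger than $1$ does
(Theorem~\ref{thm:conn}).
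\item For arbitrary $\G$, a closed subgroup $\K_w\subseteq\G^n$ decides the
matter. All initial parts of a spin web are strongly degenerate iff \emph{every}
$\K_w$-irreducible constituent of the labelling representation is degenerate
(Theorem~\ref{thm:general}). That representation is $\K_w$-irreducible for all
spin webs iff no irreducible representation of $\G$ is equivalent to its product
with a nontrivial character (Theorem~\ref{thm:twist}).
\item The conjecture fails whenever the group of outer automorphisms that $\G$
induces on its identity component is not perfect (Theorem~\ref{thm:counter}).
Hence it holds for all groups with component group $\Gamma$ iff $\Gamma$ is
perfect (Corollary~\ref{cor:comp}).
\end{itemize}
We do not obtain a list of all individual groups that satisfy the conjecture.
In particular, the finite ones remain unclassified; we show that $A_4$ satisfies
it and $S_3$ does not.

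From \cite{F} we take the framework and the idea of writing norms as products of
projectors. In \cite{F} these products converge to the projector given by the
Haar measure of $\G^n$. We use only their action on the endomorphisms of the
labelling representation, where the center of $\G$ is invisible. The main new
tool is a bound for such products that depends neither on the number of factors
nor on $n$ (Proposition~\ref{prop:product}). It rests on the superharmonicity of
the reciprocal dimension for tensor product random walks on the dual of $\G$;
for these walks see Biane \cite{Bi}. Over finite groups, related convolution
products have been studied in connection with interleaved products
\cite{GV,DLV}.

We proceed as follows. Sections~\ref{sec:prelim} and~\ref{sec:webs} collect what
we need about connections and webs. Section~\ref{sec:op} contains the operator
estimates, and Section~\ref{sec:spin} relates them to spin webs. The positive
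results are proven in Section~\ref{sec:conj}. The last section is devoted to
counterexamples. Some auxiliary facts are placed in the appendix.

\section{Preliminaries}\label{sec:prelim}
Our setting is that of \cite{F}. Throughout, $\G$ is a compact Lie group with
identity component $\G_0$ and center $Z(\G)$, and $M$ is a manifold of dimension
at least two. Representations are continuous, unitary and finite-dimensional.
A character is a one-dimensional representation. Haar measures are normalized.

Paths are piecewise smooth immersions of $[0,1]$ into $M$. Modulo
reparametrizations and retracings they form a groupoid $\mathcal P$. An edge is a
path without self-intersections. A \emph{hyph} \cite{Fhy} is a finite ordered set
of edges, each having a point from which, in at least one direction, it does not
run along any of its predecessors. The space of generalized connections is
$\Ab=\Hom(\mathcal P,\G)$. It carries the Ashtekar-Lewandowski measure $\mu_0$,
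under which the parallel transports along the edges of any hyph are independent
and Haar distributed.\footnote{For non-semisimple groups this is not the measure
of \cite{BS1}, under which the parallel transports along a web may be confined to
a proper subgroup of $\G^n$. All our statements refer to $\mu_0$.}

For $v\subseteq\{1,\dots,n\}$ and $g\in\G$, let $g_v\in\G^n$ have the entry $g$ at
the positions in $v$ and the identity elsewhere. For a subgroup $\Hg\subseteq\G$
put $\Hg_v:=\{g_v\mid g\in\Hg\}$. A \emph{splitting} $V$ is a partition of
$\{1,\dots,n\}$. We write $\G_V:=\prod_{v\in V}\G_v$ for the group of all
elements of $\G^n$ that are constant on each block of $V$.

\section{Webs and Splittings}\label{sec:webs}
Let $w=(w_1,\dots,w_n)$ be a tuple of edges. A point of its image is
\emph{regular} if it is neither an endpoint nor a corner and the image is an
embedded interval near it. Its \emph{type} is the set of all $i$ such that $w_i$
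passes through it. A parameter $t$ is regular if all points $w_i(t)$ are. The
tuple is \emph{consistently parametrized} if $w_i(t)=w_j(t')$ implies $t=t'$.

A \emph{tassel} is a consistently parametrized tuple of edges with distinct
images that lie in a contractible open set and start at a common base point.
One requires that every type occurs in every neighbourhood of the base, and that
two edges meeting away from the base do so in every neighbourhood of it.
A \emph{web} is a finite union of tassels which meet only at final points of
their edges, their union being an embedded interval near such a point
\cite{BS1}. We denote the set of types of a web $w$ by $V_w$. The following
properties can be found in \cite[Sections~2, 5 and~7]{F}.
\begin{enumerate}
\item[(W1)] $w$ is a consistently parametrized hyph, and every initial part
$w|_{[0,b]}$ with $b>0$ is again a web.
\item[(W2)] The regular parameters form an open and dense set. The types of the
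points $w_i(t)$ form a splitting that is locally constant on this set.
\item[(W3)] Every type occurs at arbitrarily small regular parameters. For
$i\ne j$, some type contains $i$ but not $j$.
\end{enumerate}

\begin{definition}
Let $w$ be a web and let $I\subseteq[0,1]$ be an interval. (Intervals are closed
and of positive length, unless written otherwise.)
\begin{itemize}
\item $h_I:\Ab\to\G^n$ is the tuple of parallel transports along the paths
$w_i|_I$.
\item $V(I)$ is the splitting in which $i$ and $j$ share a block iff
$w_i|_I=w_j|_I$.
\item $I$ is \emph{nice} if the distinct paths among the $w_i|_I$ form a hyph.
\item $I$ is \emph{separating} if the paths $w_i|_I$ are pairwise distinct.
\end{itemize}
\end{definition}
As in \cite{F}, products are ordered such that $h_{[a,c]}=h_{[a,b]}h_{[b,c]}$.

\begin{lemma}\label{lem:incr}
Let $w$ be a web.
\begin{enumerate}
\item Every interval can be subdivided into finitely many nice intervals.
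\item For nice $I$, the map $h_I$ takes its values in $\G_{V(I)}$ and is Haar
distributed there. This applies to intervals of regular parameters. It also
applies to $I=[0,b]$, where $\G_{V(I)}=\G^n$.
\item If $I_1,\dots,I_m$ have disjoint interiors, then $h_{I_1},\dots,h_{I_m}$ are
independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is \cite[Proposition~4.1]{F}. The second follows from the defining
property of $\mu_0$, from (W1), and from the fact that over an interval of regular
parameters two paths are equal or disjoint. For the third, subdivide all $I_k$
into nice intervals. Paths belonging to different pieces have no common segment,
because the parametrization is consistent. So the hyphs of all pieces together
form a hyph.
\end{proof}

Next we attach a group to a web. For $0<b\le1$ let $\mathcal S_b$ be the set of
all splittings $V(I)$ with $I\subseteq(0,b]$ nice. These finite sets shrink as $b$
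decreases. Hence they equal a fixed set $\mathcal S(w)$ for all small $b$.

\begin{definition}
\begin{itemize}
\item $\K_w$ is the closed subgroup of $\G^n$ generated by all $\G_V$ with
$V\in\mathcal S(w)$.
\item $b\in(0,1]$ is \emph{admissible} if $\G_V\subseteq\K_w$ for all
$V\in\mathcal S_b$.
\item $w$ is \emph{tame} if $b=1$ is admissible.
\end{itemize}
\end{definition}
By (W2) and (W3), $\K_w$ contains $\G_v$ for every type $v$. If $b$ is admissible
and $I\subseteq(0,b]$, then $h_I$ takes its values in $\K_w$ by
Lemma~\ref{lem:incr}. All small $b$ are admissible. The initial parts of $w$ have
the same types and the same group as $w$, so all sufficiently short ones are tame.

\begin{lemma}\label{lem:tame}
If the non-regular parameters of $w$ accumulate at most at $0$, then $w$ is tame,
and $\K_w$ is the closed group generated by the $\G_v$ with $v\in V_w$.
\end{lemma}
The latter group is the one that Baez and Sawin \cite{BS1} associate with a tassel.
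\begin{proof}
Call that group $\K'$; we know $\K'\subseteq\K_w$. A nice interval
$I\subseteq(0,1]$ consists of finitely many intervals $J$ with regular interior.
On the interior of $J$ the types form a constant splitting $V$. By continuity,
paths in the same block of $V$ agree on $J$. So $h_J$ has values in
$\G_V\subseteq\K'$, and $h_I$ has values in $\K'$. Since $h_I$ is Haar distributed
on $\G_{V(I)}$, we get $\G_{V(I)}\subseteq\K'$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $V_0,\dots,V_{m-1}$ be splittings such that any two indices lie in different
blocks of at least one of them. Then there is a web as in Lemma~\ref{lem:tame}
whose types are exactly the blocks of these splittings.
\end{lemma}
\begin{proof}
We work in a coordinate plane $\R^2\subseteq M$. Let $f\ge0$ be a smooth function
on $[0,1]$ that vanishes exactly at $0$ and at the points $2^{-k}$, $k\ge0$, each
time to infinite order. Number the blocks of each splitting. For
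$t\in[2^{-k-1},2^{-k}]$ put $w_i(t):=(t,c_{ik}f(t))$, where $c_{ik}$ is the number
of the block of $V_{k\bmod m}$ containing $i$, and put $w_i(0):=(0,0)$. These are
smooth, consistently parametrized edges with distinct images. All of them pass
through the points $(2^{-k},0)$. Parameters in $(2^{-k-1},2^{-k})$ are regular,
with splitting $V_{k\bmod m}$. A parameter $2^{-k}$ can be regular only if all
paths coincide near it, so it yields no further type. Thus $w$ is a tassel with
the required properties.
\end{proof}

We denote by $w^\ast$ the web with four paths obtained in this way from
\[
\{\{1,2\},\{3,4\}\},\qquad\{\{1,3\},\{2,4\}\},\qquad\{\{1,2,3,4\}\}.
\]
It is the standard web of \cite{BS2,F} with additional stretches on which all
four paths run together.

\section{Operator-Valued Integrals}\label{sec:op}
Let $\rho$ be a representation of $\G^n$ on a Hilbert space $Y$. For a closed
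subgroup $\Hg\subseteq\G^n$, let $E_\Hg:=\int_\Hg\rho(x)\dd x$ be the orthogonal
projector onto the $\Hg$-invariant vectors. We abbreviate $E_V:=E_{\G_V}$. Given
a web and an interval $I$, we put
\[
E_I:=\int_{\Ab}\rho(h_I)\dd\mu_0 .
\]
This is a contraction. By Lemma~\ref{lem:incr},
\begin{equation}\label{eq:mult}
E_{[a,c]}=E_{[a,b]}E_{[b,c]},\qquad\text{and}\qquad E_I=E_{V(I)}\ \text{ for nice }I .
\end{equation}
We also set $E_{[1,1]}:=1$.

\subsection{Products of Projectors for Connected Groups}
\begin{definition}
For $u\subseteq\{1,\dots,n\}$, decompose $Y$ under the representation
$g\mapsto\rho(g_u)$ of $\G$. Then $\Theta_u$ denotes the operator that acts as
$1/\dim\beta$ on the isotypical component of each irreducible $\beta$.
\end{definition}
The operator $\Theta_u$ is positive. It is a finite sum of operators
$\int_\G\overline{\tr\beta(g)}\,\rho(g_u)\dd g$. Hence it lies in the linear span
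of $\rho(\G_u)$, and it commutes with $\rho(x)$ whenever $x\in\G^n$ is constant
on $u$.

\begin{lemma}\label{lem:key}
Let $\G$ be connected. For every $u$, every splitting $V$ and every $v\in V$ we have
\[
E_V\,\Theta_u\,E_V\le\Theta_{u\cap v}.
\]
\end{lemma}
\begin{proof}
Put $\Theta':=\int_\G\rho(g_v)\,\Theta_u\,\rho(g_v)^{-1}\dd g$. Since
$\G_v\subseteq\G_V$, we have $E_V\Theta_uE_V=E_V\Theta'E_V$. As
$\rho(g_{v\setminus u})$ commutes with $\Theta_u$,
\[
\Theta'=\int_\G\rho(g_{u\cap v})\,\Theta_u\,\rho(g_{u\cap v})^{-1}\dd g .
\]
So $\Theta'$ commutes with $\rho(\G_{u\cap v})$. It also commutes with
$\rho(\G_u)$, because $\rho(\G_u)$ commutes with $\Theta_u$ and $\G_u$ acts on
$\G_{u\cap v}$ by inner automorphisms. Hence $\Theta'$ commutes with $\rho(\Hg)$,
where $\Hg:=\G_{u\setminus v}\times\G_{u\cap v}$.

The operators $\Theta_u$, $\Theta'$ and $\Theta_{u\cap v}$ lie in the span of
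$\rho(\Hg)$, so they preserve every $\Hg$-irreducible subspace of $Y$. Such a
subspace carries a representation $\alpha\otimes\beta$, with $\alpha$ belonging to
$u\setminus v$ and $\beta$ to $u\cap v$. On it, $\Theta_{u\cap v}$ equals
$1/\dim\beta$. By Schur's lemma, $\Theta'$ is a scalar there, and its trace equals
that of $\Theta_u$. Each irreducible summand of $\alpha\otimes\beta$ under the
diagonal group $\G_u$ contributes $1$ to this trace. By Lemma~\ref{lem:count}
there are at most $\dim\alpha$ summands. So the scalar is at most
\[
\frac{\dim\alpha}{\dim\alpha\,\dim\beta}=\frac1{\dim\beta}.
\]
This proves $\Theta'\le\Theta_{u\cap v}$.

Finally, the elements of $\G_V$ are constant on $u\cap v$. So the projector $E_V$
commutes with the positive operator $\Theta_{u\cap v}$, and
$E_V\Theta'E_V\le E_V\Theta_{u\cap v}E_V\le\Theta_{u\cap v}$.
\end{proof}

\begin{proposition}\label{prop:product}
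Let $\G$ be connected and let $\rho=\rho_1\otimes\dots\otimes\rho_n$ be
irreducible. Let $V_1,\dots,V_m$ be splittings, and suppose that their blocks
containing some fixed index $i$ have the intersection $\{i\}$. Then
\[
\norm{E_{V_1}\cdots E_{V_m}}\le(\dim\rho_i)^{-1/2}.
\]
In particular, $\norm{E_I}\le\min_i(\dim\rho_i)^{-1/2}$ for every separating
interval $I$ of a web.
\end{proposition}
\begin{proof}
Let $v_k\in V_k$ be the block containing $i$. Put $u_k:=v_1\cap\dots\cap v_k$ and
$B_k:=E_{V_1}\cdots E_{V_k}$. The positive operator $\Theta_{v_1}$ is the identity
on the range of $E_{V_1}$, so $B_1^\ast B_1=E_{V_1}\le\Theta_{u_1}$. Inductively,
Lemma~\ref{lem:key} gives
\[
B_k^\ast B_k=E_{V_k}B_{k-1}^\ast B_{k-1}E_{V_k}
\le E_{V_k}\Theta_{u_{k-1}}E_{V_k}\le\Theta_{u_k}.
\]
Now $\Theta_{u_m}=\Theta_{\{i\}}=1/\dim\rho_i$. For the last claim, subdivide $I$
into nice intervals and use \eqref{eq:mult}. Two paths that differ on $I$ differ
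on one of the pieces.
\end{proof}

\subsection{Behaviour near the Base}
Here $\G$ need not be connected.
\begin{lemma}\label{lem:limit}
If $b$ is admissible, then $E_{[a,b]}\to E_{\K_w}$ as $a\to0$.
\end{lemma}
\begin{proof}
Choose disjoint nice intervals in $(0,b)$, descending to $0$, among whose
splittings each member of $\mathcal S(w)$ occurs infinitely often. Subdividing
the gaps, we get $b=a_0>a_1>\cdots$ with $a_k\to0$ and all $[a_k,a_{k-1}]$ nice.
If $V_k$ denotes the splitting of $[a_k,a_{k-1}]$, then
$E_{[a_k,b]}=E_{V_k}\cdots E_{V_1}$. The range of each factor contains that of
$E_{\K_w}$, since $b$ is admissible. The ranges of the $E_V$ with
$V\in\mathcal S(w)$ intersect exactly in the range of $E_{\K_w}$. Hence
$E_{[a_k,b]}\to E_{\K_w}$ by Proposition~\ref{prop:prager}. For $a<a_k$ we have
$E_{[a,b]}-E_{\K_w}=E_{[a,a_k]}(E_{[a_k,b]}-E_{\K_w})$, and $E_{[a,a_k]}$ is a
contraction.
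\end{proof}

\section{Spin Webs and Their Degeneracy}\label{sec:spin}
A \emph{spin web} $(w,\vec\varphi)$ is a web whose paths $w_i$ are labelled by
irreducible representations $\varphi_i$ of $\G$ on spaces $X_i$. Let
$\bphi:=\bigotimes_i\varphi_i$ be the resulting irreducible representation of
$\G^n$ on $X:=\bigotimes_iX_i$, and let $\tau:=\tr/\dim X$ be the normalized trace.
The \emph{spin web space} $\Hs_{w,\vec\varphi}\subseteq L^2(\Ab,\mu_0)$ consists of
the functions
\[
\Psi_A:=\tr\bigl(\bphi(h_{[0,1]})\,A\bigr),\qquad A\in\End X .
\]
The orthogonality relations give
\begin{equation}\label{eq:schur}
\int_{\G^n}\bigl|\tr(\bphi(x)A)\bigr|^2\dd x=\tau(AA^\ast),
\end{equation}
so $\norm{\Psi_A}^2=\tau(AA^\ast)$. For a type $v$ put
\[
P_v:=\int_\G\bphi(g_v)\dd g,\qquad\kappa_v:=\tau(P_v).
\]
Thus $\kappa_v$ is the multiplicity of the trivial representation in
$\bigotimes_{i\in v}\varphi_i$, divided by the dimension of this product. We call
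$v$ \emph{degenerate} if $\kappa_v>0$.

A \emph{regular segment} is a path $s=w_i|_I$, where the interval $I$ consists of
regular parameters. All its points have the same type. The orthogonal projector
$p_s$ of \cite{LT,F} integrates out the parallel transport along $s$. More
precisely, let $s$ be composed of edges of a hyph whose other edges meet $s$ at
most in endpoints. Then $p_s$ acts on functions of the parallel transports along
this hyph by Haar integration over the variables belonging to $s$. Projectors of
disjoint segments commute.

\begin{definition}[\cite{LT,F}]
\begin{itemize}
\item A spin web is \emph{weakly degenerate} if it has a degenerate type.
\item It is \emph{strongly degenerate} if there is a sequence $(s_l)$ of disjoint
regular segments with
\begin{equation}\label{eq:strong}
\lim_{L\to\infty}(1-p_{s_0})\cdots(1-p_{s_L})\Psi=0
\qquad\text{for all }\Psi\in\Hs_{w,\vec\varphi}.
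\end{equation}
\end{itemize}
We say that $\G$ \emph{satisfies the conjecture} if the two notions agree for all
spin webs with structure group $\G$.
\end{definition}

From now on we apply Section~\ref{sec:op} to
\[
Y:=\End X,\qquad\langle A,B\rangle:=\tau(A^\ast B),\qquad
\rho(x)B:=\bphi(x)B\bphi(x)^{-1}.
\]
Norms of elements of $Y$ refer to this scalar product. Each $E_I$ fixes $1$ and
preserves $\tau$. The map $C_vB:=(1-P_v)B(1-P_v)$ is an orthogonal projector on
$Y$, with $\norm{C_v1}^2=1-\kappa_v$.

We call regular segments $s_0,\dots,s_L$ a \emph{descending family} if the
parameter interval of each lies strictly below that of its predecessor. In that
case $v_l$ denotes the type of $s_l$, and $t_l$ is any point of its parameter
interval.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item If $s=w_i|_I$ is a regular segment of type $v$ and $t\in I$, then
\[
p_s\Psi_A=\tr\bigl(\bphi(h_{[0,t]})\,P_v\,\bphi(h_{[t,1]})\,A\bigr).
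\]
\item For every descending family,
\[
\norm{(1-p_{s_0})\cdots(1-p_{s_L})\Psi_A}^2
=\tau\bigl(C_{v_L}E_{[t_L,t_{L-1}]}\cdots C_{v_1}E_{[t_1,t_0]}\,
C_{v_0}E_{[t_0,1]}(AA^\ast)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide the complement of $I$ into nice intervals. This yields a hyph having
$s$ as an edge, and its other edges meet $s$ at most in endpoints. The variable of
$s$ enters $\Psi_A$ only through $\bphi(h_I)$. This operator is a product of
commuting factors, one for each block of $V(I)$. Integrating the factor of $v$
turns $\bphi(h_I)$ into $P_v\bphi(h_I)$. Since $P_v$ commutes with
$\bphi(\G_{V(I)})$, it may be placed at any $t\in I$.

For a descending family the same can be done for all segments with a single hyph.
So the function in the second item is $\tr(\bphi(h_{[0,t_L]})B)$, where
\[
B=(1-P_{v_L})\,\bphi(h_{[t_L,t_{L-1}]})\cdots(1-P_{v_0})\,\bphi(h_{[t_0,1]})\,A .
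\]
By Lemma~\ref{lem:incr}, $h_{[0,t_L]}$ is Haar distributed on $\G^n$ and
independent of $B$. By \eqref{eq:schur}, the squared norm is the expectation of
$\tau(BB^\ast)$. Now
\[
BB^\ast=C_{v_L}\rho(h_{[t_L,t_{L-1}]})\cdots C_{v_0}\rho(h_{[t_0,1]})(AA^\ast),
\]
and the parallel transports occurring here are independent.
\end{proof}

If no type is degenerate, the first item shows that every $p_s$ vanishes on
$\Hs_{w,\vec\varphi}$. So strong degeneracy always implies weak degeneracy.

For a type $v$ put $\overline P_v:=E_{\K_w}P_v$, the average of $P_v$ under
conjugation by $\bphi(\K_w)$. Since $\G_v\subseteq\K_w$, this operator preserves
every $\K_w$-irreducible subspace $W\subseteq X$. By Schur's lemma,
\begin{equation}\label{eq:scalar}
\overline P_v|_W=\frac{\dim P_vW}{\dim W}.
\end{equation}

\begin{proposition}\label{prop:wide}
Let $b$ be admissible, let $v_0,\dots,v_L$ be types, and fix $A\in Y$ and
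$\varepsilon>0$. Consider descending families with these types. If $t_0$ is small
enough, and each $t_l$ is small enough in dependence on $t_{l-1}$, then
$\norm{(1-p_{s_0})\cdots(1-p_{s_L})\Psi_A}^2$ differs by at most $\varepsilon$ from
\[
\tau\bigl((1-\overline P_{v_0})\cdots(1-\overline P_{v_L})\,E_{[b,1]}(AA^\ast)\bigr).
\]
\end{proposition}
\begin{proof}
Put $t_{-1}:=b$ and write $E_{[t_0,1]}=E_{[t_0,t_{-1}]}E_{[b,1]}$ in
Lemma~\ref{lem:norm}. All $t_{l-1}\le b$ are admissible, and all operators
involved are contractions. By Lemma~\ref{lem:limit}, we may therefore replace each
$E_{[t_l,t_{l-1}]}$ by $E_{\K_w}$, at a total cost of at most $\varepsilon$. If
$S\in Y$ commutes with $\bphi(\K_w)$, then it commutes with $P_v$. So for all
$B\in Y$,
\[
\tau\bigl(S\cdot C_vE_{\K_w}B\bigr)=\tau\bigl(S(1-P_v)\cdot E_{\K_w}B\bigr)
=\tau\bigl(S(1-\overline P_v)\,B\bigr).
\]
The operator $S(1-\overline P_v)$ again commutes with $\bphi(\K_w)$. Apply this
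identity $L+1$ times, starting with $S=1$.
\end{proof}

\section{The Conjecture of Lewandowski and Thiemann}\label{sec:conj}
We say that a sequence contains segments of some kind \emph{arbitrarily close to
the base} if, for every $\varepsilon>0$, it contains such a segment with parameter
interval in $(0,\varepsilon)$. By (W2) and (W3), there are sequences of disjoint
regular segments that contain segments of every type arbitrarily close to the
base. We will use repeatedly that omitting factors from
$(1-p_{s_0})\cdots(1-p_{s_L})\Psi$ cannot decrease its norm, these factors being
commuting orthogonal projectors.

\subsection{Connected Groups}
\begin{theorem}\label{thm:conn}
Let $\G$ be compact and connected, and let $(w,\vec\varphi)$ be any spin web.
\begin{enumerate}
\item $(w,\vec\varphi)$ is weakly degenerate iff it is strongly degenerate. In
fact, \eqref{eq:strong} holds for every sequence of disjoint regular segments that
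contains segments of degenerate type arbitrarily close to the base.
\item Let $s_0,\dots,s_L$ be a descending family such that the intervals
$[t_l,t_{l-1}]$, $1\le l\le L$, are separating. Put $\kappa:=\min_l\kappa_{v_l}$.
Then, for all $\Psi\in\Hs_{w,\vec\varphi}$,
\[
\norm{(1-p_{s_0})\cdots(1-p_{s_L})\Psi}^2
\le\sqrt{\dim X}\,\bigl(1-\tfrac25\kappa\bigr)^L\,\norm\Psi^2 .
\]
\item For all $\Psi$, $L$ and $v\in V_w$ there are such families, with all types
equal to $v$, for which the left-hand side is arbitrarily close to
$(1-\kappa_v)^{L+1}\norm\Psi^2$.
\end{enumerate}
\end{theorem}
By the third item, applied to any type with $0<\kappa_v<1$ and to large $L$, the
constant $\frac25$ cannot be replaced by a number larger than $1$.

\begin{proof}
\begin{enumerate}
\item[a)] \emph{Contraction along a separating interval.}

Let $E_0$ be the orthogonal projector of $Y$ onto $\C1$. Every irreducible
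$\G^n$-subspace of $Y=\bigotimes_i\End X_i$ carries a representation
$\bigotimes_i\rho_i$, where $\rho_i$ is contained in $\End X_i$. If the subspace
is orthogonal to $1$, then some $\rho_i$ is nontrivial by Schur's lemma. This
$\rho_i$ is trivial on $Z(\G)$, so $\dim\rho_i\ge3$ by Lemma~\ref{lem:three}. For
separating $I$, Proposition~\ref{prop:product} now yields
\begin{equation}\label{eq:gap}
\norm{E_I-E_0}\le\theta:=1/\sqrt3 .
\end{equation}

\item[b)] \emph{Proof of the second item.}

We use the standard estimate for walks on expanders \cite{AFWZ}, in the form that
comes from the decomposition in \cite{RV}. For separating $I$, write
$E_I=(1-\theta)E_0+\theta E'$ with $E':=E_0+\theta^{-1}(E_I-E_0)$. The operator
$E'$ preserves $\C1$ and its orthogonal complement, so $\norm{E'}\le1$ by
\eqref{eq:gap}. Moreover,
$\norm{C_{v_l}E_0C_{v_{l-1}}}=\norm{C_{v_l}1}\,\norm{C_{v_{l-1}}1}\le1-\kappa$.
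As $1-\theta>\frac25$, we get
\[
\norm{C_{v_l}E_{[t_l,t_{l-1}]}C_{v_{l-1}}}\le(1-\theta)(1-\kappa)+\theta
\le1-\tfrac25\kappa .
\]
Insert this into Lemma~\ref{lem:norm}, using $C_v^2=C_v$, $|\tau(B)|\le\norm B$ and
\[
\norm{E_{[t_0,1]}(AA^\ast)}\le\norm{AA^\ast}\le\sqrt{\dim X}\,\tau(AA^\ast)
=\sqrt{\dim X}\,\norm{\Psi_A}^2 .
\]

\item[c)] \emph{Proof of the first item.}

For fixed $t>0$, the interval $[t',t]$ is separating for all small $t'$, by (W3).
So a sequence as in the statement contains arbitrarily long descending families
of degenerate types that satisfy the assumption of the second item. For these,
$\kappa\ge1/\dim X$. This gives \eqref{eq:strong}.

\item[d)] \emph{Proof of the third item.}

By \eqref{eq:gap}, we have $\norm{E_{[a,b]}-E_0}\le\theta^k$ as soon as $[a,b]$
consists of $k$ separating intervals. Hence $E_{\K_w}=E_0$ by
Lemma~\ref{lem:limit}, and $\overline P_v=\kappa_v$. Now apply
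Proposition~\ref{prop:wide}, and recall that $E_{[b,1]}$ preserves $\tau$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Arbitrary Compact Groups}
\begin{definition}
A $\K_w$-irreducible subspace $W\subseteq X$ is \emph{degenerate} if
$P_vW\ne0$ for some type $v$. The sum of all nondegenerate $\K_w$-irreducible
subspaces is denoted by $X^\nd$, and the orthogonal projector onto it by $\Pi$.
\end{definition}
Equivalently, $X^\nd$ is the largest $\K_w$-invariant subspace that is annihilated
by all $P_v$. Weak degeneracy means $X^\nd\ne X$.

\begin{theorem}\label{thm:general}
Let $\G$ be any compact Lie group and $(w,\vec\varphi)$ any spin web. Let $(s_l)$
be a sequence of disjoint regular segments that contains segments of every
degenerate type arbitrarily close to the base.
\begin{enumerate}
\item If $X^\nd=0$, then \eqref{eq:strong} holds.
\item If $w$ is tame, then for all $A\in\End X$
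\[
\lim_{L\to\infty}(1-p_{s_0})\cdots(1-p_{s_L})\Psi_A=\Psi_{\Pi A},
\]
and $p_s\Psi_{\Pi A}=0$ for every regular segment $s$. So a tame spin web is
strongly degenerate iff $X^\nd=0$.
\item For arbitrary $w$, we have $X^\nd=0$ iff $(w|_{[0,b]},\vec\varphi)$ is
strongly degenerate for every $b\in(0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $Q_L:=(1-p_{s_0})\cdots(1-p_{s_L})$, and let $b$ be admissible. Given $m$,
Proposition~\ref{prop:wide} can be applied to a descending subfamily of $(s_l)$
in which every degenerate type occurs $m$ times. Since $\overline P_v=0$ for the
other types, it gives
\[
\lim_{L\to\infty}\norm{Q_L\Psi_A}^2\le
\tau\Bigl(\prod_{v\in V_w}(1-\overline P_v)^m\;E_{[b,1]}(AA^\ast)\Bigr).
\]
By \eqref{eq:scalar}, the product is the identity on each nondegenerate
irreducible subspace, and on each degenerate one it tends to $0$ as $m\to\infty$.
So it tends to $\Pi$, and
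\begin{equation}\label{eq:upper}
\lim_{L\to\infty}\norm{Q_L\Psi_A}^2\le\tau\bigl(\Pi\,E_{[b,1]}(AA^\ast)\bigr).
\end{equation}
This proves the first item.

If $w$ is tame, take $b=1$ and replace $A$ by $(1-\Pi)A$ in \eqref{eq:upper}. This
shows $Q_L\Psi_{(1-\Pi)A}\to0$. On the other hand, $h_{[t,1]}$ has values in $\K_w$
for every $t>0$. Hence $P_v\,\bphi(h_{[t,1]})\,\Pi=0$ for every type $v$, and
$p_s\Psi_{\Pi A}=0$ by Lemma~\ref{lem:norm}. If $\Pi\ne0$, then $\Psi_\Pi$ is a
nonzero state fixed by every $1-p_s$. This proves the second item.

The third follows, because all initial parts of $w$ have the same space $X^\nd$
and the short ones are tame.
\end{proof}

So the conjecture becomes true for every compact Lie group, once the labelling is
refined by an irreducible representation of $\K_w$.

\begin{corollary}
Let $w$ be tame, let $W\subseteq X$ be $\K_w$-irreducible, and put
$\Hs_{w,W}:=\{\Psi_A\mid AX\subseteq W\}$. If $W$ is degenerate, then the limit in
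\eqref{eq:strong} vanishes on $\Hs_{w,W}$ for every sequence as in
Theorem~\ref{thm:general}. Otherwise every $p_s$ vanishes on $\Hs_{w,W}$.
\end{corollary}
Every orthogonal decomposition of $X$ into such subspaces $W$ gives an orthogonal
decomposition of $\Hs_{w,\vec\varphi}$ into the spaces $\Hs_{w,W}$.

\subsection{Groups without Self-Twists}
We now determine the groups for which no refinement ever takes place.
\begin{definition}
A \emph{self-twist} of $\G$ is a nontrivial character $\lambda$ such that
$\varphi\otimes\lambda\cong\varphi$ for some irreducible representation $\varphi$
of $\G$.
\end{definition}

\begin{theorem}\label{thm:twist}
For a compact Lie group $\G$ the following are equivalent.
\begin{enumerate}
\item $\G$ has no self-twist.
\item For every spin web, $X$ is irreducible under $\K_w$.
\item For every spin web, every type $v$ and every $\Psi\in\Hs_{w,\vec\varphi}$, we
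have $\norm{p_s\Psi}^2\to\kappa_v\norm\Psi^2$ as the regular segment $s$ of type
$v$ tends to the base.
\end{enumerate}
These conditions imply that $\G$ satisfies the conjecture. They are fulfilled
whenever the finite group $\G/Z(\G)\G_0$ is perfect.
\end{theorem}
\begin{proof}
$1\Rightarrow2$. Let $\Ng$ be the closure of the commutator subgroup of $\G$. By
Lemma~\ref{lem:restr}, all $\varphi_i$ remain irreducible on $\Ng$, and the
commutators of $\Ng$ generate a dense subgroup of $\Ng$. It suffices to show
$\Ng^n\subseteq\K_w$, which we do by the commutator argument of
\cite[Theorem~II.1]{LT}. We have $[x_u,y_v]=[x,y]_{u\cap v}$ for $x,y\in\G$. So if
$\K_w$ contains $\Ng_u$ and $\Ng_v$, then it contains $\Ng_{u\cap v}$. By (W3), the
types containing $i$ intersect in $\{i\}$. Thus $\Ng_{\{i\}}\subseteq\K_w$ for all $i$.

$2\Rightarrow3$. By \eqref{eq:scalar}, $\overline P_v=\kappa_v$. Apply
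Proposition~\ref{prop:wide} with $L=0$.

$3\Rightarrow1$. Let $\lambda$ be a self-twist. Then there are an irreducible
$\varphi$ and a unitary $U$ with $\varphi(g)U\varphi(g)^{-1}=\lambda(g)U$ for all
$g$. In particular, $\tr U=0$. Label the tame web $w^\ast$ by
$(\varphi,\overline\varphi,\overline\varphi,\varphi)$, and put $v:=\{1,2,3,4\}$.
Proposition~\ref{prop:wide} with $b=1$ and the third condition give
$\tau(\overline P_vAA^\ast)=\kappa_v\tau(AA^\ast)$ for all $A$, that is,
$\overline P_v=\kappa_v$. Now let
$\bm U:=U\otimes\overline U\otimes\overline U\otimes U$. Conjugation by
$\bphi(g_1,\dots,g_4)$ multiplies $\bm U$ by $\lambda(g_1g_2^{-1}g_3^{-1}g_4)$. This
factor equals $1$ on $\G_u$ for each of the five types $u$, hence on $\K_{w^\ast}$
by Lemma~\ref{lem:tame}. Consequently,
\[
0=\kappa_v\tr\bm U=\tr(\bm U\overline P_v)=\tr(\bm UP_v)
=\int_\G\bigl|\tr(U\varphi(g))\bigr|^4\dd g .
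\]
This is impossible, since $\varphi(\G)$ spans the full matrix algebra.

If $X$ is $\K_w$-irreducible, then $X^\nd\ne X$ implies $X^\nd=0$. So the
conjecture follows from Theorem~\ref{thm:general}.

Finally, let $\varphi\otimes\lambda\cong\varphi$. Then $\lambda$ is trivial on
$Z(\G)$, which acts by scalars. Taking determinants gives
$\lambda^{\dim\varphi}=1$, so $\lambda$ is trivial on $\G_0$ as well. If
$\G/Z(\G)\G_0$ is perfect, then $\lambda$ is trivial.
\end{proof}

\section{Counterexamples}\label{sec:counter}
Let $Z_\G(\G_0)$ be the centralizer of $\G_0$ in $\G$. The finite group
\[
F(\G):=\G/\G_0Z_\G(\G_0)
\]
is the group of outer automorphisms of $\G_0$ induced by $\G$.

\begin{theorem}\label{thm:counter}
If $F(\G)$ is not perfect, then the web $w^\ast$ has a labelling that is weakly,
but not strongly degenerate.
\end{theorem}
For $\G=O(2)$, the construction below gives the two-dimensional representations
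with $SO(2)$-charges $\pm1$, $\pm2$, $\pm3$ and $\pm6$. The only relation among
these charges is $1+2+3-6=0$, up to an overall sign. The web preserves the product
of the four signs, so half of $X$ never sees the degeneracy.

\begin{proof}
\begin{enumerate}
\item[a)] \emph{Choice of a weight.}

Let $\lambda$ be a nontrivial character of $F:=F(\G)$. Fix a maximal torus of
$\G_0$, a positive Weyl chamber and an $\operatorname{Ad}\G$-invariant scalar
product. Each component of $\G$ contains an element that normalizes the torus and
the chamber, and this element is unique up to the torus. In this way $\G/\G_0$
acts linearly and isometrically on the weights, preserving the dominant ones. An
automorphism of $\G_0$ that fixes a maximal torus pointwise is inner
\cite[\S4]{Bou}. So we obtain a faithful action of $F$. The dominant weights are
not contained in finitely many proper subspaces. Hence there is a dominant weight
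$\omega$ with trivial stabilizer in $F$. As $F$ is nontrivial, $\omega\ne0$.

\item[b)] \emph{The labels.}

For $k=1,2,3$, let $\varphi_k$ be an irreducible representation of $\G$ whose
restriction to $\G_0$ contains the highest weight $k\omega$. Some irreducible
constituent of $\varphi_1\otimes\varphi_2\otimes\varphi_3$ then contains the
highest weight $6\omega$. Let $\varphi_4$ be its dual. The type $\{1,2,3,4\}$ is
degenerate by construction.

By Clifford's theorem, $X_k=\bigoplus_{f\in F}X_k^f$ with nonzero
$\G_0$-isotypical components $X_k^f$. For $k\le3$, the highest weight of $X_k^f$ is
$kf\omega$. The dual of $X_4^f$ has highest weight $6f\omega$. An element $g\in\G$
maps $X_k^f$ onto $X_k^{gf}$. The highest weights of different $\varphi_k$ have
different lengths, so no two of these representations are dual to each other.
Hence none of the types with two elements is degenerate.

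\item[c)] \emph{An invariant subspace.}

Put
\[
W:=\bigoplus_{\lambda(f_1)\lambda(f_4)\ne\lambda(f_2)\lambda(f_3)}
X_1^{f_1}\otimes X_2^{f_2}\otimes X_3^{f_3}\otimes X_4^{f_4}\ \ne\ 0 .
\]
Every type of $w^\ast$ has as many elements in $\{1,4\}$ as in $\{2,3\}$. So $W$
is invariant under $\K_{w^\ast}$, by Lemma~\ref{lem:tame}.

Suppose that one of the summands contains a nonzero vector fixed by the diagonal
$\G_0$. Then $6f_4\omega=\nu_1+\nu_2+\nu_3$, where $\nu_k$ is a weight of
$X_k^{f_k}$. We have $|\nu_k|\le k|\omega|$, with equality only on the Weyl orbit
of $kf_k\omega$. So equality holds in the triangle inequality, and
$\nu_k=kf_4\omega$. This weight is dominant and lies in the Weyl orbit of the
dominant weight $kf_k\omega$. Thus $f_k\omega=f_4\omega$, and $f_1=f_2=f_3=f_4$.
No such summand occurs in $W$.

Therefore all $P_v$ annihilate $W$, and $X^\nd\ne0$. Since $w^\ast$ is tame,
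Theorem~\ref{thm:general} completes the proof.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Four paths are needed. If $n\le3$, then $\K_w=\G^n$ for every $\G$, so weak
degeneracy implies $X^\nd=0$. For $n\le2$ this is clear from (W3). For $n=3$, some
type is a singleton $\{i\}$. A regular parameter at which the other two paths are
apart yields a second singleton. Together with the diagonal, which lies in every
$\G_V$, these generate $\G^3$.
\end{remark}

\begin{corollary}\label{cor:comp}
\begin{enumerate}
\item Let $\Gamma$ be a finite group. All compact Lie groups with
$\G/\G_0\cong\Gamma$ satisfy the conjecture iff $\Gamma$ is perfect.
\item Let $Z_\G(\G_0)\subseteq Z(\G)\G_0$. Then $\G$ satisfies the conjecture iff
$F(\G)$ is perfect. In particular, $O(m)$ satisfies it iff $m$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
Quotients of perfect groups are perfect. In the second case we have
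$F(\G)=\G/Z(\G)\G_0$. So both ``if'' parts follow from Theorem~\ref{thm:twist}.
The converses follow from Theorem~\ref{thm:counter}. For the first one, take
$\G=U(1)^\Gamma\rtimes\Gamma$ with $\Gamma$ permuting the factors regularly; here
$F(\G)=\Gamma$. Finally, $O(m)$ fulfills the assumption of the second item, and
$F(O(m))$ is trivial for odd $m$ and has order two for even $m$.
\end{proof}

For general $\G$, a gap remains between the sufficient condition of
Theorem~\ref{thm:twist} and the necessary condition of Theorem~\ref{thm:counter}.
The two groups below lie in this gap. Both have self-twists, and both have trivial
$F(\G)$. So neither condition characterizes the groups satisfying the conjecture.

\begin{proposition}
The symmetric group $S_3$ does not satisfy the conjecture. The alternating group
$A_4$ does.
\end{proposition}
\begin{proof}
Let $\G=S_3$. Index eight paths by the vertices of a cube, and apply
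Lemma~\ref{lem:real} to the three splittings into opposite faces. Label each path
by the two-dimensional representation. It is self-dual, so every face is a
degenerate type. It has a basis $e_0,e_1$ on which a $3$-cycle acts by
$\zeta^{\pm1}$, with $\zeta=e^{2\pi i/3}$, and whose two lines are exchanged by
the transpositions. So $X$ has a basis $(e_x)$, where $x$ runs over the
$\{0,1\}$-valued functions on the vertices.

Let $W$ be spanned by those $e_x$ for which $x$ has an odd sum on every face. The
indicator function of two antipodal vertices shows $W\ne0$. Any two faces share an
even number of vertices, so $W$ is $\K_w$-invariant. A $3$-cycle acting on one
face multiplies each $e_x\in W$ by $\zeta^{\pm2}\ne1$. Hence $W\subseteq X^\nd$,
and the spin web is not strongly degenerate by Theorem~\ref{thm:general}.

Now let $\G=A_4=\Dg\rtimes\F_4^\times$, where $\Dg=(\F_4,+)$. Apart from
characters, which are trivial on $\Dg$, it has one irreducible representation.
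This has a basis $(e_a)_{a\in\F_4^\times}$. The group $\Dg$ acts on $e_a$ by the
character $x\mapsto(-1)^{\operatorname{Tr}(ax)}$, and $\F_4^\times$ permutes the
basis regularly. Consider any spin web with a degenerate type $v$, and any nonzero
$\K_w$-invariant subspace $W\subseteq X$. We show $P_vW\ne0$. Then $X^\nd=0$, and
Theorem~\ref{thm:general} applies.

Let $S$ be the set of those $i\in v$ whose label is three-dimensional. If $S$ is
empty, then $P_v=1$. The case $|S|=1$ contradicts the degeneracy of $v$. So let
$|S|\ge2$. Since $[\G,\Dg]=\Dg$, the commutator argument in the proof of
Theorem~\ref{thm:twist} gives $\Dg^n\subseteq\K_w$. The product basis vectors
$e_{\vec a}$ of $X$ belong to pairwise different characters of $\Dg^n$, so $W$
contains one of them. It then contains every $e_{\vec a'}$ with
$a_i'=a_i\prod_{u\ni i}z_u$, where the product runs over types and the
$z_u\in\F_4^\times$ are arbitrary. Consider the polynomial
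\[
q:=\sum_{i\in S}a_i\prod_{u\ni i}z_u .
\]
By (W3), its monomials are pairwise distinct, and some type $u$ contains some but
not all elements of $S$. So $q=q_0+z_uq_1$, with nonzero polynomials $q_0$ and
$q_1$ in the other variables. The product $q_0q_1$ has degree at most two in each
variable. Hence it is nonzero at some point with coordinates in the three-element
set $\F_4^\times$. At that point, $z_u:=q_0/q_1$ gives $q=0$. We obtain a vector
$e_{\vec a'}\in W$ with $\sum_{i\in S}a_i'=0$, that is, one fixed by $\Dg_v$. Its
three translates under $(\F_4^\times)_v$ are multiples of different basis vectors.
Therefore $P_ve_{\vec a'}\ne0$.
\end{proof}

\appendix
\section{Products of Projectors}
The following is \cite[Proposition~A.1]{F}, where it is derived from a theorem of
Pr\'ager \cite{Pr}.
\begin{proposition}\label{prop:prager}
Let $(R_k)$ be a sequence from a finite set of orthogonal projectors on a
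finite-dimensional Hilbert space. Suppose that the ranges of those projectors that
occur infinitely often have the same intersection as the ranges of all of them.
Then $R_k\cdots R_1$ converges in norm to the orthogonal projector onto this
intersection.
\end{proposition}

\section{Facts from Representation Theory}
The first two lemmas are standard. We include the short proofs.

\begin{lemma}\label{lem:count}
Let $\G$ be connected, and let $\alpha$ and $\beta$ be irreducible. Then
$\alpha\otimes\beta$ has at most $\dim\alpha$ irreducible summands, counted with
multiplicity.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the sum of the positive root spaces. The number of summands
is the dimension of the subspace of $\alpha\otimes\beta$ annihilated by
$\mathfrak n$, that is, of $\Hom_{\mathfrak n}(\beta^\ast,\alpha)$. As an
$\mathfrak n$-module, $\beta^\ast$ is generated by a lowest weight vector. A
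homomorphism is determined by its value on this vector.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\G$ be connected. Every nontrivial irreducible representation of $\G/Z(\G)$
has dimension at least three.
\end{lemma}
\begin{proof}
$\G/Z(\G)$ is a direct product of connected simple groups with trivial center, and
so is each of its quotients. But the nontrivial closed connected irreducible
subgroups of $U(1)$ and $U(2)$ are $U(1)$, $SU(2)$ and $U(2)$, and these have
nontrivial centers.
\end{proof}

\begin{lemma}\label{lem:restr}
Let $\G$ have no self-twist, and let $\Ng$ be the closure of its commutator
subgroup. Then every irreducible representation of $\G$ is irreducible on $\Ng$,
and the commutator subgroup of $\Ng$ is dense in $\Ng$.
\end{lemma}
\begin{proof}
Let $\varphi$ be irreducible. The abelian group $\G/\Ng$ acts by conjugation on
the commutant of $\varphi(\Ng)$. So this commutant is spanned by operators $U\ne0$
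with $\varphi(g)U\varphi(g)^{-1}=\lambda(g)U$ for some character $\lambda$. Such a
$U$ intertwines $\varphi\otimes\lambda$ and $\varphi$. Hence $\lambda$ is trivial
and $U$ is a scalar. This proves the first claim.

Let $\Ng'$ be the closure of the commutator subgroup of $\Ng$. Every irreducible
representation of $\G/\Ng'$ is irreducible on the abelian group $\Ng/\Ng'$, hence
one-dimensional. So $\G/\Ng'$ is abelian, and $\Ng'=\Ng$.
\end{proof}

\end{document}
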